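\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\I}[1]{\mathbf 1_{[#1]}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\dTV}{\mathrm d_{\mathrm{TV}}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title[Non-increasing growth for preferential attachment]{Non-increasing growth processes for preferential attachment and sharp rates for high degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

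\begin{abstract}
Eslava's Robin-Hood pruning grows a random recursive tree by inserting each new vertex at a uniformly random moment of the tree's history and redirecting some edges towards it. We construct such a pruning for affine preferential attachment trees and multigraphs, which solves a problem of Eslava. Conversely, among attachment rules $f$ with $\limsup f(d)/d>0$, only the affine ones admit a pruning.

We also determine the error in the Poisson approximation of the number of vertices of degree at least $m$ in a random recursive tree of size $n$. We find its order for all $m<n$ and an asymptotic equivalent whenever $m\to\infty$. If also $n2^{-m}\to\infty$, the error is asymptotic to $3\sqrt2\,(8/9)^m/(\pi\sqrt{em})$. Finally, we find the exact range in which the maximum degree follows the double-exponential law.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Na and Rapoport \cite{NR} on uniform attachment, and of Barab\'asi and Albert \cite{BA} on preferential attachment, the usual way to grow a random tree has been to add leaves to it. Eslava \cite{E} found another way for uniform attachment. In her \emph{Robin-Hood pruning}, the new vertex receives a uniformly random place in the history of the tree and takes over some children of other vertices. Her main theorem states that this preserves the law of the randomly labeled recursive tree. She asked for a similar procedure for preferential attachment trees that would preserve their scale-free degree distribution \cite[Section 6]{E}.

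We give such a procedure. It has three main features:
\begin{enumerate}
\item it preserves the whole law of the tree and its history, for every affine attachment rule;
\item all rewired edges go to the new vertex, so their number is as small as possible;
\item it works equally well when vertices arrive with several edges.
\end{enumerate}
We then show that every other rule of linear or faster growth fails to admit a pruning.

The main application in \cite{E} is a Poisson approximation for the number of high-degree vertices of a recursive tree. In the second part of the paper we find the exact rate of this approximation, with no restriction on the degree.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $\ln$ for the natural logarithm, $\log$ for the logarithm in base 2, and $(a)_r=a(a+1)\cdots(a+r-1)$. The letters $C$ and $\eps$ denote positive constants that may change from line to line.

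Edges are directed towards the root, and the \emph{degree} $d_T(v)$ is the number of edges of $T$ with head $v$. Let $\cI_n$ be the set of trees on $[n]$ whose labels increase away from the root. An \emph{attachment rule} is a function $f:\{0,1,\dots\}\to(0,\infty)$. It defines a law $\mu_n$ on $\cI_n$: the vertices $j=2,\dots,n$ arrive in turn, and $j$ attaches to $i<j$ with probability proportional to $f$ of the current degree of $i$. A constant rule gives the random recursive tree $R_n$.

Following \cite{E}, a \emph{decorated tree} is a pair $(T,\sigma)$, where $T$ is a rooted tree on $[n]$ and $\sigma$ is a permutation such that the relabeled tree $\sigma(T)$ lies in $\cI_n$. We call $\sigma(v)$ the \emph{stamp} of $v$. A \emph{random decorated $f$-tree} is one in which $\sigma$ is uniform and $\sigma(T)$ is independent of $\sigma$ with law $\mu_n$.

\subsection{The new growth process}

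The following definition lists the properties of the map constructed in \cite{E}.

\begin{dfn}\label{dfn:RH}
A random map $(T,\sigma)\mapsto(T',\sigma')$ from decorated trees on $[n-1]$ to decorated trees on $[n]$ is a \emph{Robin-Hood pruning for $f$} if the following hold.
\begin{enumerate}[(P1)]
\item For every input, $K=\sigma'(n)$ is uniform on $[n]$, and $\sigma'(v)=\sigma(v)+\I{\sigma(v)\ge K}$ for $v<n$.
\item Every edge of $T'$ that is not incident with $n$ is an edge of $T$.
\item If the input is a random decorated $f$-tree, then so is the output.
\end{enumerate}
\end{dfn}

Thus \cite[Theorem 1.1]{E} says that constant rules admit a pruning for every $n$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $f$ be an attachment rule with $\limsup_{d\to\infty}f(d)/d>0$. Then $f$ admits a Robin-Hood pruning for every $n\ge2$ if and only if $f(d)=\gamma(d+a)$ for some $a,\gamma>0$.
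\end{thm}

For $f(d)=d+a$ the pruning is easy to describe. Attach $n$ as a leaf according to the rule $f$, and choose $K$. Then repeat the following for as long as $n$ has a parent $y$ with $\sigma(y)\ge K$. Put $n$ in the place of $y$, make $y$ a child of $n$, and move each other child of $y$ to $n$ independently with probability $B$, where $B$ is a fresh $\mathrm{Beta}(1,a)$ variable.

The construction is not confined to trees. Fix an integer $\ell\ge1$ and reals $0<a\le a_*$. In the multigraph $\mathrm{PA}(\ell,a,a_*)$, each vertex $j\ge2$ has $\ell$ numbered edges with heads in $[j-1]$. The edges of vertex 2 point to vertex 1. Later edges are added one at a time. Each chooses its head with probability proportional to the current weight, which is $a+d(i)$ for $i\ge2$ and $a_*+d(1)-\ell$ for the root.

The choice $\ell=1$, $a_*=a+1$ gives the rule $f(d)=d+a$. The choice $a=a_*=\ell$ gives the Barab\'asi--Albert graph in its sequential form, as in \cite{BBCS}. We write $\mathrm{PA}(\ell,\infty,\infty)$ for the model in which all heads are chosen uniformly. Decorations and Definition~\ref{dfn:RH} carry over, with (P2) applied to numbered edges.

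\begin{thm}\label{thm:graph}
For all $\ell\ge1$ and $0<a\le a_*<\infty$, and also for $a=a_*=\infty$, the model $\mathrm{PA}(\ell,a,a_*)$ admits a Robin-Hood pruning for every $n\ge2$.
\end{thm}

Iterating the pruning couples the decorated graphs of all sizes. The case $\ell=1$, $a=\infty$ recovers \cite[Theorem 1.1]{E}, with a different map.

\begin{rmk}
The edges of old vertices that are created or redirected at step $n$ are exactly those that end at $n$. Any coupling has to create or redirect these edges, so the amount of rewiring is minimal. By exchangeability of the labels, its mean is $\ell(1-1/n)$.
\end{rmk}

Moving the new vertex up by local exchanges is analogous to insertion by rotations in the treaps of Seidel and Aragon \cite{SA}. We also use the well-known P\'olya urn structure of affine rules; see \cite{BBCS,CX}.

\subsection{High-degree vertices in $R_n$}

For $1\le m<n$, write $d_i=d_{R_n}(i)$ and
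\[
Z=\#\{i: d_i\ge m\},\qquad p_i=\p(d_i\ge m),\qquad \lambda=\sum_i p_i,\qquad \lambda_2=\sum_ip_i^2,\qquad \theta=\lambda-\Var Z .
\]
We have $n2^{-m}-1\le\lambda\le n2^{-m}$ (Proposition~\ref{prop:est}). Put $\rho_{n,m}=\dTV(Z,\Poi(\lambda))$.

Eslava \cite[Theorem 1.7]{E} proved that $\rho_{n,m}=O(2^{-m}n^{1-\alpha})+O(n^{-\beta})$ for some $\alpha,\beta>0$, provided that $c'\ln n<m<c\ln n$ with $1<c'<c<2$. She deduced a central limit theorem in part of this range, and noted that normality can also be approached through the fringe tree results of \cite{HJ}. For fixed $m$, normality is due to Janson \cite{J}. For the number of vertices of degree exactly $m$, the method of moments gives normality when $\log n-m$ tends to infinity and is $o(\ln n)$; see \cite{AE} and its extensions to weighted trees \cite{ELO} and to graphs with freezing \cite{EL}.

For $Y\sim\Poi(\lambda)$ define
\[
\kappa(\lambda)=\frac{\E|(Y-\lambda)^2-Y|}{4\lambda^2}.
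\]
This function is continuous and positive. It tends to 1 as $\lambda\to0$, and $\kappa(\lambda)\sim(\lambda\sqrt{2\pi e})^{-1}$ as $\lambda\to\infty$.

\begin{thm}\label{thm:dTV}
\begin{enumerate}[(i)]
\item Uniformly over all $1\le m<n$, we have $\rho_{n,m}\asymp\min\{1,\lambda^{-1}\}\,\lambda_2$.
\item If $m\to\infty$, then $\rho_{n,m}\sim\kappa(\lambda)\,\theta$.
\item If $m\to\infty$ and $m\le c\ln n$ for a fixed $c<3/2$, then $\theta\sim2\lambda_2\sim 6n(4/9)^m/\sqrt{\pi m}$.
\end{enumerate}
In particular, if $m\to\infty$ and $n2^{-m}\to\infty$, then
\begin{equation}\label{eq:rate}
\rho_{n,m}\sim\frac{3\sqrt2}{\pi\sqrt{em}}\Big(\frac89\Big)^m .
\end{equation}
\end{thm}

For independent indicators, statements of types (i) and (ii) are due to Barbour and Hall \cite{BH} and to Deheuvels and Pfeifer \cite{DP}, respectively. The factor 2 in (iii) shows that the dependence between the degrees affects the leading term.

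\begin{cor}\label{cor:normal}
Let $n\to\infty$. Then $\rho_{n,m}\to0$ if and only if $m\to\infty$. The variable $(Z-\lambda)/\sqrt\lambda$ converges in law to $N(0,1)$ if and only if $m\to\infty$ and $\log n-m\to\infty$. If $m\sim c\ln n$ with $c>0$, then $\rho_{n,m}=n^{-\psi(c)+o(1)}$, where
\[
\psi(c)=\begin{cases}c\ln(9/8),& c\le\log e,\\ c\ln(9/4)-1,&\log e\le c\le3/2,\\ 2(c\ln c-c+1),& c\ge3/2.\end{cases}
\]
\end{cor}

Let $\Delta_n$ be the maximum degree of $R_n$. Goh and Schmutz \cite{GS} showed that $\p(\Delta_n<m)\sim\exp\{-n2^{-m}\}$ when $\log n-m$ is bounded. Eslava \cite[Corollary 1.10]{E} extended this to $\log n-m<\log\ln n-C$. The formula in fact holds until $\log n-m$ is about $0.145\log n$, and no further.

\begin{thm}\label{thm:Delta}
Let $n\to\infty$ and $1\le m<n$. Then $\p(\Delta_n<m)\sim\exp\{-n2^{-m}\}$ if and only if $n(4/9)^m/\sqrt m\to0$.
\end{thm}

\subsection*{Outline}
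Section~\ref{sec:pruning} constructs the pruning, and Section~\ref{sec:rigid} proves the converse part of Theorem~\ref{thm:main}. Section~\ref{sec:Poisson} derives the results on high degrees from three propositions. Two of them rest on an exact covariance identity and are proved in Section~\ref{sec:identity}. The third is computational and is proved in Appendix A. Section~\ref{sec:concl} lists open questions.

\section{The Robin-Hood pruning}\label{sec:pruning}

In this section $\mu_n$ is the law of $\mathrm{PA}(\ell,a,a_*)$ on $n$ vertices. The new vertex will start with the last stamp and overtake its predecessors one at a time.

\subsection{A deterministic process}

Let $(G,\sigma)$ be a decorated graph on $[n]$ and let $1\le j<n$. Denote by $y$ and $x$ the vertices with stamps $j$ and $j+1$. Let $\cL$ be the set of edges whose tail has stamp greater than $j+1$ and whose head is $x$ or $y$.

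\begin{dfn}\label{dfn:overtake}
Let $A\subset\cL$ be a set of edges with head $y$. To let \emph{$x$ overtake $y$ and steal $A$}, do the following.
\begin{enumerate}
\item If $j\ge2$, consider each $r\in[\ell]$ for which the $r$-th edge of $x$ points to $y$. Redirect this edge to the head of the $r$-th edge of $y$, and then redirect the $r$-th edge of $y$ to $x$. If $j=1$, delete the edges leaving $x$ and give $y$ its $\ell$ edges, all pointing to $x$.
\item Redirect the edges of $A$ to $x$.
\item Exchange the stamps of $x$ and $y$.
\end{enumerate}
\end{dfn}

After these steps every edge again points to a vertex with a smaller stamp, so the result is a decorated graph. Every edge that has been created or changed is incident with $x$.

\subsection{The random process}

If $j\ge2$, let $s$ be the number of edges from $x$ to $y$. If $j=1$, let $s=a_*-a$. Draw $B\sim\mathrm{Beta}(s,a)$, with the convention that $B=0$ if $s=0$ or $a=\infty$. Given $B$, put each edge of $\cL$ with head $y$ into $A$ independently with probability $B$. We call the resulting map the \emph{random overtaking at $j$}.

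\begin{lem}\label{lem:overtake}
Let $\sigma$ be fixed and let $\sigma(G)$ have law $\mu_n$. If $(G',\sigma')$ is obtained by the random overtaking at $j$, then $\sigma'(G')$ has law $\mu_n$.
\end{lem}

\begin{proof}
Identify vertices with their stamps, and suppose first that $a<\infty$. The total weight present when an edge is added is deterministic. Hence
\begin{equation}\label{eq:product}
\mu_n(G)\ \propto\ (a_*)_{d_G(1)-\ell}\prod_{i=2}^n(a)_{d_G(i)} .
\end{equation}
The \emph{outline} of $G$ records the heads of all edges, except that for an edge of $\cL$ it records only that the head lies in $\{j,j+1\}$.

Overtaking acts on outlines as follows. If the $r$-th edge of $j+1$ points to $j$, then the $r$-th edges of $j$ and $j+1$ keep their heads. Otherwise they exchange heads. This map is an involution. It preserves $s$, the set $\cL$, and the degrees of all vertices other than $j$ and $j+1$.

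Consider a graph with a given outline in which $p$ edges of $\cL$ point to $j$ and $q$ point to $j+1$. By \eqref{eq:product}, its probability is
\begin{equation}\label{eq:split}
c\,(a+s)_p\,(a)_q,
\end{equation}
where $c$ depends only on the outline and is preserved by the involution. For $j\ge2$ this uses $(a)_{s+p}=(a)_s(a+s)_p$, and for $j=1$ it uses $a_*=a+s$.

Now fix a possible output, in which $p$ edges of $\cL$ point to $y$ and $q$ point to $x$. It determines the outline of the input. The input is then specified by saying which of those $q$ edges were stolen. If $i$ edges were stolen, the input has probability $c(a+s)_{p+i}(a)_{q-i}$, and the probability of stealing exactly these edges is
\[
\E[B^i(1-B)^p]=\frac{(s)_i(a)_p}{(a+s)_{p+i}}.
\]
By Vandermonde's identity, the probability of the output is
\[
c\,(a)_p\sum_{i=0}^q\binom qi(s)_i(a)_{q-i}=c\,(a)_p(a+s)_q .
\]
Since $x$ now has stamp $j$ and $y$ has stamp $j+1$, this agrees with \eqref{eq:split}.

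If $a=\infty$, then $\mu_n$ is uniform and overtaking with $A=\emptyset$ is a bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Given $(G,\sigma)$ on $[n-1]$, add the vertex $n$ with stamp $n$ and choose its $\ell$ edges by the attachment rule. Take an independent $K$, uniform on $[n]$. Apply the random overtakings at $j=n-1,n-2,\dots,K$, in this order, and call the result $(G',\sigma')$.

At each step the overtaking vertex is $n$, so (P1) and (P2) hold. Suppose that the input is a random decorated graph, and condition on $(\sigma,K)$. Once $n$ has been added, the graph relabeled by stamps has law $\mu_n$. By Lemma~\ref{lem:overtake}, so does $\sigma'(G')$. Finally, $(\sigma,K)\mapsto\sigma'$ is a bijection. Therefore $\sigma'$ is uniform and independent of $\sigma'(G')$, which is (P3).
\end{proof}

\section{Rules that admit no pruning}\label{sec:rigid}

We return to trees with a general rule $f$. Write $f_0=f(0)$ and $\delta(d)=f(d+1)-f(d)$. For $t\in\cI_N$, let $W_j$ be the sum of $f(\text{degree})$ over the vertices of the restriction of $t$ to $[j]$. Then
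\begin{equation}\label{eq:muf}
\mu_N(t)=\prod_{v\in[N]}\ \prod_{d<d_t(v)}f(d)\Big/\prod_{j=1}^{N-1}W_j .
\end{equation}
For $u<k\le N$, let $t^{k,u}\in\cI_{N+1}$ be obtained from $t$ by increasing all labels $\ge k$ by one and attaching a new leaf $k$ to $u$.

\begin{lem}\label{lem:leaf}
If $f$ admits a pruning for $n=N+1$, then $\sum_{u<k}\mu_{N+1}(t^{k,u})\le\mu_N(t)$.
\end{lem}

\begin{proof}
Apply the pruning to a random decorated $f$-tree and condition on $K=k$. By (P1) and (P3), $\sigma(T)$ and $\sigma'(T')$ still have laws $\mu_N$ and $\mu_{N+1}$. If $\sigma'(T')=t^{k,u}$ for some $u$, then the new vertex is a leaf, and (P2) forces $\sigma(T)=t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Affine rules are covered by Theorem~\ref{thm:graph}. Conversely, suppose that $f$ admits a pruning for every $n$.

\emph{Step 1: $\delta$ is bounded above.} Fix $d\ge1$. Let $t_0\in\cI_{N-1}$ consist of a root with $d$ children and a path hanging from one of them. Obtain $t$ by attaching $N$ to the root. Let $f_u$ and $\delta_u$ be the values of $f$ and $\delta$ at $d_{t_0}(u)$, and let $W=\sum_uf_u$. Then $\mu_N(t)=\mu_{N-1}(t_0)f(d)/W$ and
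\[
\mu_{N+1}(t^{N,u})=\mu_{N-1}(t_0)\,\frac{f_u}{W}\cdot\frac{f(d)+\delta(d)\I{u=1}}{W+f_0+\delta_u}.
\]
Lemma~\ref{lem:leaf} with $k=N$ therefore gives
\[
\frac{\delta(d)}{W+f_0+\delta(d)}\le1-\sum_u\frac{f_u}{W+f_0+\delta_u}=\sum_u\frac{f_u}W\cdot\frac{f_0+\delta_u}{W+f_0+\delta_u}.
\]
All but boundedly many vertices of $t_0$ have degree one. Multiplying by $W$ and letting $N\to\infty$, we get $\delta(d)\le f_0+\delta(1)$.

\emph{Step 2: $\delta$ is constant.} Suppose not. Then there are $d\ge0$ and $r\ge1$ with $\delta(d)<(f(r)-f_0)/r$. Indeed, otherwise each $\delta(d)$ is at least $\delta(0)$, while $\delta(0)$ is at least the average of $\delta(0),\dots,\delta(r-1)$ for every $r$. That would make $\delta$ constant. Put
\[
c=f_0+\delta(d),\qquad w=f_0+\frac{f(r)-f_0}r,
\]
so that $w>0$ and $c<w$.

For large $D$, build a tree $t$ as follows. First give vertex 2 exactly $d$ children and give the root one further child. Next, repeatedly choose a leaf other than vertex 2 and give it $r$ children, stopping as soon as the tree has $D$ vertices. Finally, attach $D-d$ further vertices to vertex 2. Let $N=2D-d$, and let $D_j$ be the degree of vertex 2 in the restriction of $t$ to $[j]$. By \eqref{eq:muf},
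\[
\frac{\mu_{N+1}(t^{3,2})}{\mu_N(t)}=\frac{f(D)}{W_2}\prod_{j=2}^{N-1}\frac{W_j}{W_j+f_0+\delta(D_j)} .
\]
For $d+3\le j\le D$ we have $D_j=d$ and $W_j=wj+O(1)$. So the factors with $j\le D$ have a product of order $D^{-c/w}$. For $j>D$ we have $W_j\ge W_D-f(d)\ge wD/2$. There are fewer than $D$ such factors, so by Step 1 their product is bounded below by a positive constant. Lemma~\ref{lem:leaf} now yields
\begin{equation}\label{eq:growth}
f(D)=O(D^{c/w}).
\end{equation}
Since $c/w<1$, this contradicts $\limsup f(D)/D>0$. Hence $f$ is affine, and its slope and intercept are positive.
\end{proof}

\section{The Poisson approximation}\label{sec:Poisson}

The parents $U_2,\dots,U_n$ of the vertices of $R_n$ are independent, with $U_b$ uniform on $[b-1]$. In particular, $d_i$ is a sum of independent Bernoulli variables with means $1/i,\dots,1/(n-1)$. Put
\[
q_i=\p(d_i\ge m-2),
\]
which is non-increasing in $i$. For $x\ge1$ we have $\E x^{d_i}\le\exp\{(x-1)(1+\ln(n/i))\}$, so
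\begin{equation}\label{eq:chernoff}
q_i\le x^2e^{x-1}\,x^{-m}(n/i)^{x-1}.
\end{equation}
Taking $x=1.2$ and using $e^{1/6}<1.2$, we get
\begin{equation}\label{eq:q1}
q_1\le Ce^{-\eps m}\qquad\text{if } m\ge1.2\ln n .
\end{equation}

We use negative association \cite{JP,DR} in the following form. Let $\xi_1,\xi_2,\dots$ be finitely many independent discrete variables. Take non-negative functions of disjoint subfamilies of the indicators $\I{\xi_b=v}$, either all increasing or all decreasing. Then the mean of their product is at most the product of their means.

\begin{rmk}
Assign uniformly random labels to $R_n$. By negative association and Maclaurin's inequality, $k$ given labels all have degree at least $m$ with probability at most $\binom nk^{-1}\sum_{|S|=k}\prod_{i\in S}p_i\le(\lambda/n)^k$. Likewise, they all have degree less than $m$ with probability at most $(1-\lambda/n)^k$. So these indicators are negatively orthant dependent, a property asked about in \cite[Section 6]{E}.
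\end{rmk}

The proofs rest on three propositions. The first contains the computations, including part (iii) of Theorem~\ref{thm:dTV}.

\begin{prop}\label{prop:est}
\begin{enumerate}[(a)]
\item We have $0\le n2^{-m}-\lambda\le1$. This difference tends to zero if $n\to\infty$ and $m\ge1.2\ln n$.
\item We have $\lambda_2\le\theta\le C\lambda_2$ for all $m<n$, and $\sum_iq_i^2\le C\lambda_2$ if $m\le3\ln n$.
\item Part (iii) of Theorem~\ref{thm:dTV} holds.
\item If $m\to\infty$, then $\sum_iq_i^3=o(\lambda_2)$ and $\lambda_2=o(\lambda)$.
\end{enumerate}
\end{prop}

The second is an expansion of the Chen-Stein operator. For $g:\{0,1,\dots\}\to\mathbb R$, write
\[
h(z)=g(z+2)-g(z+1),\qquad \|h\|=\sup_{z\ge0}|h(z)|,\qquad S(g)=\E[\lambda g(Z+1)-Zg(Z)].
\]

\begin{prop}\label{prop:stein}
For all $m<n$ and all $g$,
\[
|S(g)|\le\theta\|h\|\qquad\text{and}\qquad|S(g)-\theta\,\E h(Z)|\le C\|h\|\sum_iq_i^3 .
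\]
\end{prop}

The first inequality is also a case of the theory of negatively related indicators \cite[Chapter 2]{BHJ}. The second is what makes the rates exact. The third proposition controls $\p(Z=0)$ with small relative error.

\begin{prop}\label{prop:zero}
If $n$ is large and $m\ge1.2\ln n$, then $\p(Z=0)\ge\exp\{-\lambda-C\sum_iq_i^2\}$.
\end{prop}

\subsection{Proofs for high-degree vertices}

\begin{proof}[Proof of Theorem~\ref{thm:dTV}]
Let $\Lambda=\min\{1,\lambda^{-1}\}$ and $Y\sim\Poi(\lambda)$. For each set $A$ of non-negative integers there is a bounded function $g$ with
\[
\lambda g(z+1)-zg(z)=\I{z\in A}-\p(Y\in A)\qquad\text{and}\qquad\|h\|\le\Lambda;
\]
see \cite[Lemma 1.1.1]{BHJ}. Since $S(g)=\p(Z\in A)-\p(Y\in A)$, Proposition~\ref{prop:stein} gives $\rho_{n,m}\le\Lambda\theta$. With Proposition~\ref{prop:est}(b), this is the upper bound in (i). It also gives $|\E h(Z)-\E h(Y)|\le2\Lambda^2\theta$, and hence
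\begin{equation}\label{eq:second}
|\p(Z\in A)-\p(Y\in A)-\theta\,\E h(Y)|\le C\Lambda\sum_iq_i^3+2\Lambda^2\theta^2 .
\end{equation}

Write $\partial$ for the forward difference. Taking second differences in the equation for $g$, we obtain
\[
\partial^2\mathbf 1_A(z)=\lambda\,\partial^2g(z+1)-z\,\partial^2g(z)-2h(z).
\]
At $z=Y$ the first two terms on the right have equal means. Summing by parts,
\[
-2\,\E h(Y)=\E\,\partial^2\mathbf 1_A(Y)=\lambda^{-2}\,\E\big[((Y-\lambda)^2-Y)\I{Y\in A}\big].
\]
Since $(Y-\lambda)^2-Y$ has mean zero, it follows that $\sup_A|\E h(Y)|=\kappa(\lambda)$, which is of order $\Lambda$. If $m\to\infty$, the right side of \eqref{eq:second} is $o(\Lambda\theta)$ by Proposition~\ref{prop:est}(b),(d). This proves (ii). Formula \eqref{eq:rate} follows from (ii), (iii) and Proposition~\ref{prop:est}(a), because $\log e<3/2$.

Next let $m$ be fixed and $n\to\infty$. As $\theta\ge\lambda_2\ge\lambda^2/n$, we have $\limsup\Var Z/\lambda\le1-2^{-m}$. By Fatou's lemma, no subsequence of $(Z-\lambda)/\sqrt\lambda$ converges in law to $N(0,1)$. Since $\lambda\to\infty$, it follows that $\liminf_n\rho_{n,m}>0$.

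Finally, suppose that $\rho_{n,m}/(\Lambda\lambda_2)\to0$ along some sequence of pairs $(n,m)$. By (ii) and $\theta\ge\lambda_2$, the values of $m$ are bounded. By the previous paragraph and $\Lambda\lambda_2\le1$, so are the values of $n$. But each $\rho_{n,m}$ is positive, because $Z$ is bounded and $\lambda>0$. This contradiction gives the lower bound in (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
If $m\to\infty$, then $\rho_{n,m}\le C\lambda_2/\lambda\to0$. If also $\lambda\to\infty$, normality follows from that of the Poisson law. We have just seen that both conclusions fail along subsequences where $m$ is constant. Normality also fails along subsequences where $\lambda$ is bounded, since $(Z-\lambda)/\sqrt\lambda\ge-\sqrt\lambda$.

For $c<3/2$, the value of $\psi(c)$ follows from parts (i) and (iii) of Theorem~\ref{thm:dTV}. For $c\ge3/2$ we have $\rho_{n,m}\asymp\lambda_2$, and \eqref{eq:chernoff} with $x=c$ gives $\lambda_2\le n^{-\psi(c)+o(1)}$. In the other direction, $\E x^{d_1}=n^{x-1+o(1)}$ for all $x>0$. The G\"artner--Ellis theorem then gives $\lambda_2\ge p_1^2=n^{-\psi(c)+o(1)}$.
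\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Delta}]
By negative association,
\begin{equation}\label{eq:upper}
\p(\Delta_n<m)=\p(Z=0)\le\prod_i(1-p_i)\le e^{-\lambda-\lambda_2/2}.
\end{equation}
Put $\zeta=n(4/9)^m/\sqrt m$. Passing to subsequences, it is enough to consider three ranges.

If $m\ge1.45\ln n$, then $\zeta\to0$ and $n2^{-m}\to0$, so both sides of the formula tend to 1.

If $1.2\ln n\le m\le1.45\ln n$, then $\lambda_2\asymp\zeta$ and $\lambda=n2^{-m}+o(1)$. By \eqref{eq:upper} and Propositions~\ref{prop:zero} and~\ref{prop:est}(b), the quantity $-\ln\p(Z=0)-\lambda$ is of order $\zeta$. This gives the equivalence.

If $m\le1.2\ln n$, then $\zeta\to\infty$, because $1.2\ln(9/4)<1$. Also $\lambda_2\to\infty$, by Proposition~\ref{prop:est}(c) and monotonicity in $m$. So \eqref{eq:upper} is $o(\exp\{-n2^{-m}\})$.
\end{proof}

\section{An identity for the Chen-Stein method}\label{sec:identity}

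\subsection{Derivation of the identity}

Write $U=(U_2,\dots,U_n)$ and $w_b=1/(b-1)$, and let $U'$ be an independent copy of $U$. Let $\Cov_b$ denote covariance with respect to $U_b$, all other variables being fixed. For functions $F$ and $G$ of $U$,
\begin{equation}\label{eq:cov}
\Cov(F,G)=\sum_{b=2}^n\E\,\Cov_b\big(F(U_2,\dots,U_b,U'_{b+1},\dots,U'_n),\,G(U)\big).
\end{equation}
To see this, pass from $\E[F(U')G(U)]$ to $\E[F(U)G(U)]$ by replacing one coordinate of $U'$ at a time. This interpolation is standard; compare \cite{Ch}.

Let $I_i=\I{d_i\ge m}$ and $V_i=Z-I_i$. For distinct $i,j<b$, define
\begin{align*}
d_{j,b}&=\#\{b'\ne b:U_{b'}=j\},&\tilde d_{i,b}&=\#\{b'<b:U_{b'}=i\}+\#\{b'>b:U'_{b'}=i\},\\
V_{ijb}&=\#\{k\ne i,j: d_{k,b}\ge m\},& E_{ijb}&=\{\tilde d_{i,b}=d_{j,b}=m-1\}.
\end{align*}
Here $d_{k,b}$ is defined by the same formula for every $k\in[n]$.

\begin{lem}\label{lem:identity}
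For every $g$,
\begin{equation}\label{eq:identity}
S(g)=\sum_ip_i\,\E[I_ih(V_i)]+\sum_{i\ne j}\ \sum_{b>i\vee j}w_b^2\,\E[\mathbf 1_{E_{ijb}}h(V_{ijb})].
\end{equation}
In particular,
\begin{equation}\label{eq:theta}
\theta=\lambda_2+\sum_{i\ne j}\ \sum_{b>i\vee j}w_b^2\,\p(E_{ijb}).
\end{equation}
\end{lem}

\begin{proof}
We have $Zg(Z)=\sum_iI_ig(V_i+1)$ and $g(Z+1)=g(V_i+1)+I_ih(V_i)$. Hence
\[
S(g)=\sum_ip_i\,\E[I_ih(V_i)]-\sum_i\Cov(I_i,g(V_i+1)).
\]
Apply \eqref{eq:cov} with $F=I_i$ and $G=g(V_i+1)$. Only $b>i$ contribute. As functions of $U_b$, and up to additive constants, the two arguments of $\Cov_b$ are
\[
\I{\tilde d_{i,b}=m-1}\I{U_b=i}\qquad\text{and}\qquad\sum_{j<b,\ j\ne i}\I{d_{j,b}=m-1}\,h(V_{ijb})\,\I{U_b=j}.
\]
The covariance of $\I{U_b=i}$ and $\I{U_b=j}$ is $-w_b^2$, which gives \eqref{eq:identity}. The choice $g(z)=z$ gives \eqref{eq:theta}.
\end{proof}

\subsection{Analysis of the identity}

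We begin with two tools. Given several independent copies of $U$, a \emph{count at $i$} is a sum, over some set of labels $b$, of the indicator that one specified copy of $U_b$ equals $i$. Such a count is stochastically dominated by $d_i$. By negative association, counts at distinct vertices $i,j,\dots$ are all at least $m-2$ with probability at most $q_iq_j\cdots$. In particular, $\p(E_{ijb})\le q_iq_j$.

Next, put $Q_i=\sum_kq_k/(i\vee k)$. This is non-increasing in $i$, and $Q_i\ge i^{-1}\sum_{k\le i}q_k\ge q_i$. The kernel $1/(i\vee k)$ is dominated by the sum of Hardy's averaging operator and its adjoint. By Hardy's inequality \cite{HLP}, both operators are bounded on $\ell^2$ and on $\ell^3$. Therefore
\begin{equation}\label{eq:hardy}
\sum_iQ_i^2\le C\sum_iq_i^2,\qquad\sum_iQ_i^3\le C\sum_iq_i^3 .
\end{equation}
Since $\sum_{b>k}w_b^2\le2/k$, we obtain from \eqref{eq:theta} that
\begin{equation}\label{eq:thetaq}
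\lambda_2\le\theta\le\sum_iq_i^2+2\sum_{i,j}\frac{q_iq_j}{i\vee j}\le C\sum_iq_i^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:stein}]
The first inequality is immediate from Lemma~\ref{lem:identity}. For the second, we replace $h(V_i)$ and $h(V_{ijb})$ in \eqref{eq:identity} by the constant $\E h(Z)$ and bound the error.

Fix $i,j,b$ and write $E=E_{ijb}$ and $V=V_{ijb}$. Then
\begin{equation}\label{eq:twoerr}
|\E[\mathbf 1_Eh(V)]-\p(E)\,\E h(Z)|\le|\Cov(\mathbf 1_E,h(V))|+2\|h\|\,q_iq_j\,\p(V\ne Z).
\end{equation}
If $V\ne Z$, then $I_i=1$, or $I_j=1$, or $U_b$ equals some $k$ with $d_{k,b}=m-1$. Thus
\[
\p(V\ne Z)\le q_i+q_j+w_b\sum_{k<b}q_k\le3Q_{i\wedge j}.
\]

For the covariance, condition on $U'$, which is independent of $V$, and apply \eqref{eq:cov} with a third copy of $U$. The coordinate $b$ does not contribute. As functions of another coordinate $U_{b'}$, and up to additive constants, the two arguments of $\Cov_{b'}$ have the form
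\[
\alpha_i\I{U_{b'}=i}+\alpha_j\I{U_{b'}=j}\qquad\text{and}\qquad\sum_{k<b',\ k\ne i,j}\beta_k\I{U_{b'}=k},
\]
with $|\alpha_i|,|\alpha_j|\le1$ and $|\beta_k|\le2\|h\|$. Both $\alpha_i$ and $\alpha_j$ vanish unless the counts at $i$ and $j$ in the first argument, with $U_{b'}$ omitted, are at least $m-2$. Similarly, $\beta_k$ vanishes unless the count at $k$ in the second argument, with $U_{b'}$ omitted, equals $m-1$. These conditions hold together with probability at most $q_iq_jq_k$. Only $b'>i\wedge j$ contribute, so
\[
|\Cov(\mathbf 1_E,h(V))|\le4\|h\|\,q_iq_j\sum_{b'>i\wedge j}w_{b'}^2\sum_{k<b'}q_k\le8\|h\|\,q_iq_jQ_{i\wedge j}.
\]
Hence \eqref{eq:twoerr} is at most $14\|h\|q_iq_jQ_{i\wedge j}$.

The same argument, with $j$ and $b$ omitted, gives $|\E[I_ih(V_i)]-p_i\,\E h(Z)|\le C\|h\|q_iQ_i$. Summing with the weights in \eqref{eq:identity}, the total error is at most
\[
C\|h\|\Big(\sum_iq_i^2Q_i+\sum_{i<j}\frac{q_iq_jQ_i}j\Big)\le C\|h\|\sum_iQ_i^3 .
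\]
We conclude by \eqref{eq:hardy}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
We use an induction in the style of the Lov\'asz local lemma. Fix $u\in(0,1]$. For $B\subset\{2,\dots,n\}$ and $J\subset[n]$, put
\[
d_j^B=\#\{b\in B:U_b=j\},\qquad Z(B,J)=\#\{j\in J:d_j^B\ge m\},\qquad\omega(B,J)=\E u^{Z(B,J)}.
\]
Let $x=1+4q_1$. By \eqref{eq:q1}, for large $n$ we have $q_1\le1/8$ and $x^m\,\E x^{d_1}\le2$. Stopping at the $(m-1)$-th child of $j$ shows that
\begin{equation}\label{eq:tilt}
\E[x^{d_j^B};\,d_j^B\ge m-1]\le q_j\,x^{m-1}\,\E x^{d_1}\le2q_j .
\end{equation}

We also need a monotonicity property. Let $L$ be disjoint from $J$. Condition on the set $A=\{b\in B:U_b\in L\}$ and on the values $U_b$ for $b\in A$. The other $U_b$ with $b\in B$ are then independent and conditioned to avoid $L$. They can be generated by resampling unconditioned variables until they avoid $L$, which can only raise the counts in $J$. So
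\begin{equation}\label{eq:mono}
\text{the conditional mean of $u^{Z(B,J)}$ is at most $\omega(B\setminus A,J)$.}
\end{equation}

We claim that deleting one element of $B$ or of $J$ multiplies $\omega(B,J)$ by at most $x$. Suppose that this is known for deletions from the first argument whenever that argument has at most $|B|$ elements; this is vacuous for $B=\emptyset$. For $j\in J$, \eqref{eq:mono} with $L=\{j\}$ and \eqref{eq:tilt} give
\[
\E[u^{Z(B,J\setminus\{j\})};\,d_j^B\ge m-1]\le2q_1\,\omega(B,J\setminus\{j\}).
\]
Hence $\omega(B,J)\ge(1-2q_1)\,\omega(B,J\setminus\{j\})$, which is the claim for deletions from $J$. Moreover, for $b\notin B$,
\[
\omega(B,J)-\omega(B\cup\{b\},J)\le\max_{j\in J}\E[u^{Z(B,J\setminus\{j\})};\,d_j^B=m-1]\le\frac{2q_1}{1-2q_1}\,\omega(B,J).
\]
As $q_1\le1/8$, this gives $\omega(B,J)\le x\,\omega(B\cup\{b\},J)$ and completes the induction.

Let $\Phi(u)=\E u^Z$. By the claim, \eqref{eq:mono} and \eqref{eq:tilt},
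\[
\E[I_iu^{V_i}]\le\E[I_ix^{d_i+1}]\,\Phi(u)\le Cq_i\Phi(u),\qquad
\E[\mathbf 1_{E_{ijb}}u^{V_{ijb}}]\le\E[\mathbf 1_{E_{ijb}}x^{d_{i,b}+d_{j,b}+3}]\,\Phi(u).
\]
On $E_{ijb}$ we have $d_{i,b}+d_{j,b}\le2m+X$, where $X=\#\{b'>b:U_{b'}=i\}$ is independent of $\tilde d_{i,b}$. By negative association, the last expectation is therefore at most $x^{2m+3}q_iq_j\,\E x^{X}\le Cq_iq_j$.

Finally, apply \eqref{eq:identity} to $g(z)=u^{z-1}$. Here $S(g)=\lambda\Phi(u)-\Phi'(u)$ and $h(z)=-(1-u)u^z$. Summing as in \eqref{eq:thetaq}, we find
\[
\Phi'(u)/\Phi(u)\le\lambda+C\sum_iq_i^2 .
\]
Integrating over $u\in(0,1]$ proves the proposition.
\end{proof}

\section{Conclusions and further research}\label{sec:concl}

Theorem~\ref{thm:main} classifies the rules that admit a pruning, apart from those with $f(d)=o(d)$. We have not settled that case. Constant rules admit a pruning. On the other hand, \eqref{eq:growth} with $r=1$ and $d$ large excludes $f(d)=(d+1)^\alpha$ for every $\alpha<1$ with $\alpha>2^{-\alpha}$. We close with three questions.
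\begin{enumerate}
\item Does any non-constant sublinear rule admit a pruning?
\item Theorem~\ref{thm:dTV} has the form one would expect for a sum of independent indicators. Does the polynomial $\E u^Z$ have only real zeros for all $m<n$?
\item In the process of Theorem~\ref{thm:graph}, how often does the vertex of maximum degree change?
\end{enumerate}

\section*{Appendix A: Proof of Proposition~\ref{prop:est}}

Let $r_j=\p(d_j=m-1)$. In law, $d_i$ is the sum of $d_{i+1}$ and an independent Bernoulli variable of mean $1/i$. So $p_i-p_{i+1}=r_{i+1}/i$, and $p_i=\sum_{j>i}r_j/(j-1)$. It follows that
\begin{equation}\label{eq:sums}
\lambda=\sum_{j\ge2}r_j,\qquad\lambda_2=\sum_{i,j\ge2}\frac{r_ir_j}{(i\vee j)-1}.
\end{equation}
We write $\lambda(k)$ and $\lambda_2(k)$ for the values of $\lambda$ and $\lambda_2$ at threshold $k$.

\begin{proof}[Proof of (a)]
The first identity in \eqref{eq:sums} says that $\lambda(m-1)=2\lambda(m)+\p(d_1=m-1)$. Iterating,
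\begin{equation}\label{eq:lambda}
\lambda=\E[2^{d_1-m};\,d_1\ge m].
\end{equation}
Since $\E2^{d_1}=n$, we get $n2^{-m}-\lambda=\E[2^{d_1-m};\,d_1<m]$. This is at most 1. It is also at most $\E(1.2)^{d_1-m}$, which is bounded as in \eqref{eq:q1}.
\end{proof}

\begin{proof}[Proof of (b)]
The variable $d_1-1$ is a sum of independent indicators with odds $1,1/2,\dots,1/(n-2)$. So $\p(d_1=k+1)$ is proportional to the $k$-th elementary symmetric function of these odds. Each $k$-set arises in $k$ ways by adding an element to a $(k-1)$-set. Therefore
\begin{equation}\label{eq:ratio}
\frac1k\sum_{l=k}^{n-2}\frac1l\le\frac{\p(d_1=k+1)}{\p(d_1=k)}\le\frac{1+\ln n}k,\qquad1\le k\le n-2 .
\end{equation}
The left side is always at least $k^{-2}$, and it is bounded away from zero for $k\le3\ln n$.

Next, if $2i\le n$, then vertex $i$ has a child in $\{i+1,\dots,2i\}$ with probability $1-\frac{i-1}{2i-1}\ge\frac12$. Hence $\p(d_{2i}\ge k-1)\le2\,\p(d_i\ge k)$, and the same bound holds for $d_{2i+1}$. Thus
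\[
\lambda_2(k-1)\le\p(d_1\ge k-1)^2+8\lambda_2(k).
\]
We apply this twice and use the lower bound in \eqref{eq:ratio}. This gives
\begin{equation}\label{eq:qp}
\sum_iq_i^2\le Cm^8\lambda_2\quad\text{for all }m<n,\qquad\sum_iq_i^2\le C\lambda_2\quad\text{for }m\le3\ln n .
\end{equation}
With \eqref{eq:thetaq}, this proves (b) for $m\le3\ln n$.

For $m>3\ln n$ and large $n$, \eqref{eq:lambda} and the upper bound in \eqref{eq:ratio} give $\lambda\le Cp_1$. Then $\theta=\lambda^2-\E[Z(Z-1)]\le Cp_1^2\le C\lambda_2$. The finitely many remaining pairs $(n,m)$ affect only the constant.
\end{proof}

\begin{proof}[Proof of (c)]
Choose $\eta\in(0,1/6)$ with $2/3+\eta<1/c$. Put $t_i=\ln(n/i)$ and
\[
\cW=\{i:|t_i-2m/3|\le\eta m\},\qquad l=\min\cW .
\]
Then $l\ge e^{\eps m}$, and $t_i\ge m/2$ on $\cW$. Apply \eqref{eq:chernoff} with $x=3/2$ on $\cW$, with $x=3/2-\tau$ for $i<l$, and with $x=3/2+\tau$ for $i>\max\cW$, where $\tau>0$ is small. Since $(3/2\pm\tau)^{-1}e^{\pm2\tau/3}=\frac23(1+O(\tau^2))$, we get
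\[
\sum_{i\in\cW}\frac{q_i}{\sqrt i}\le Cm\sqrt n\Big(\frac23\Big)^m,\qquad
\sum_{i\notin\cW}\frac{q_i}{\sqrt i}\le Ce^{-\eps m}\sqrt n\Big(\frac23\Big)^m,\qquad
\sum_{i\in\cW}\frac{q_i^2}i\le\frac{Cn}l\Big(\frac49\Big)^m .
\]
By \eqref{eq:sums} and \eqref{eq:theta}, both $\lambda_2$ and $\theta-\lambda_2$ are sums over pairs $(i,j)$ of terms bounded by $2q_iq_j/\sqrt{ij}$. So the pairs outside $\cW^2$ and the diagonal pairs contribute $O(e^{-\eps m}n(4/9)^m)$.

Let $\varphi(t)=e^{-t}t^{m-1}/(m-1)!$, and take distinct $i,j\in\cW$ and $b>i\vee j$. The event $E_{ijb}$ is a disjoint union over the two sets $A,A'$ of labels counted by $\tilde d_{i,b}$ and $d_{j,b}$. These are $(m-1)$-subsets of $(i,n]\setminus\{b\}$ and $(j,n]\setminus\{b\}$ with no common element below $b$. Each such pair has probability
\[
(1+O(m/l))\,e^{-t_i-t_j}\prod_{k\in A}w_k\prod_{k\in A'}w_k .
\]
Now sum over ordered tuples. We have $\sum_{k>i,\,k\ne b}w_k=t_i+O(1/l)$, and likewise for $j$. Tuples with a repeated entry have relative weight $O(m^2/l)$. Hence $\p(E_{ijb})\sim\varphi(t_i)\varphi(t_j)$, uniformly. The same argument gives $r_i\sim\varphi(t_i)$. Also $\sum_{b>i\vee j}w_b^2\sim1/(i\vee j)$, since $l\le i\vee j\le ne^{-m/2}$.

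Thus in both sums the $(i,j)$ term is asymptotic to $\varphi(t_i)\varphi(t_j)/(i\vee j)$. As $|\varphi'/\varphi|\le1$ on $[m/2,\infty)$, we may replace the sum by an integral. Substituting $i=ne^{-s}$ and $j=ne^{-t}$, we obtain $n$ times the integral
\[
J=\int_0^\infty\!\!\int_0^\infty e^{-(s\vee t)}\varphi(s)\varphi(t)\,ds\,dt
\]
restricted to $s,t\in[(2/3-\eta)m,(2/3+\eta)m]$. Removing this restriction changes the integral by $O(e^{-\eps m}(4/9)^m)$. Indeed, $e^{-(s\vee t)}\le e^{-(s+t)/2}$, and $e^{-t/2}\varphi(t)$ is $(2/3)^m$ times a Gamma density with shape $m$ and mean $2m/3$.

Finally, $\int_0^s\varphi=\sum_{k\ge m}e^{-s}s^k/k!$, so
\[
J=2\sum_{k\ge m}\binom{m+k-1}k3^{-m-k}.
\]
The ratio of consecutive terms is $(m+k)/(3k+3)\le2/3$, and it tends to $2/3$ when $k-m$ is fixed. Therefore $J\sim6\binom{2m-1}m9^{-m}\sim3(4/9)^m/\sqrt{\pi m}$. All the errors above are $o(nJ)$, so $\lambda_2\sim nJ$ and $\theta-\lambda_2\sim nJ$.
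\end{proof}

\begin{proof}[Proof of (d)]
If $m\ge1.2\ln n$, then \eqref{eq:q1} and \eqref{eq:qp} give $\sum_iq_i^3\le Cm^8q_1\lambda_2=o(\lambda_2)$ and $\lambda_2\le q_1\lambda=o(\lambda)$.

If $m\le1.2\ln n$, then (a) and (c) give $\lambda\sim n2^{-m}$ and $\lambda_2\asymp n(4/9)^m/\sqrt m=o(\lambda)$. Moreover, \eqref{eq:chernoff} with $x=1.32$ gives $\sum_iq_i^3\le Cn(1.32)^{-3m}$. This is $o(\lambda_2)$, because $1.32^3>9/4$.
\end{proof}

\end{document}
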